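\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\Der}{\mathrm{Der}}

\title{Line coverings of finite tori and domination by queens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a Kneser type inequality for coverings of the plane over a finite
abelian group by lines in several directions, using derivations of
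multiarrangements in positive characteristic. As an application, we improve
the lower bound $n/3$ for the domination number of the toroidal queens graph
for every $n$ not divisible by $3$, and we determine this number for three
infinite families of boards, one of which has positive density.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a finite abelian group and let $\alpha_1,\ldots,\alpha_N$
($N\geq 2$) be linear forms in $x,y$ with integer coefficients, regarded as
maps $G^2\rightarrow G$. A tuple $(F_1,\ldots,F_N)$ of subsets of $G$ is
called a \textit{covering} of $G^2$ if
$$
G^2=\alpha_1^{-1}(F_1)\cup\cdots\cup\alpha_N^{-1}(F_N).
$$
It is \textit{proper} if $F_i\neq G$ for all $i$. Our main example is the
toroidal chessboard, where $G=\bZ/n\bZ$ and
\begin{equation}\label{eq:queen}
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(x,\ y,\ x+y,\ x-y).
\end{equation}
A set of queens $T\subset G^2$ is \textit{dominating} if
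$(\alpha_1(T),\ldots,\alpha_4(T))$ is a covering. The least size of a
dominating set is the \textit{domination number} $\gamma(n)$ of the toroidal
queens graph. Let $\beta(n)$ be the least $k$ for which there is a covering
with $|F_1|,\ldots,|F_4|\leq k$. Clearly $\beta(n)\leq\gamma(n)$.

On the ordinary $n\times n$ board at least $(n-1)/2$ queens are needed, by
a theorem of Raghavan--Venkatesan and of Spencer (\cite{rv, coc}). Weakley
raised the bound to $(n+1)/2$ for $n\equiv 1\pmod 4$ (\cite{wea}), and
Karandikar and Dutta computed the analogue of $\beta(n)$ (\cite{kd}). These
arguments use the order on the rows and columns, which is lost on the torus.

The problem of determining $\gamma(n)$ was taken up by Burger, Cockayne and
Mynhardt in \cite{bcm}. A queen attacks at most three squares of any row
other than its own, so $\gamma(n)\geq n/3$. When $3$ divides $n$, this is
within $2$ of the exact value, which was found in \cite{bcm, bmw}. The case
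$3\nmid n$ has remained open. Upper bounds are given in \cite{myn}, and the
values for $n\leq 22$ are listed in \cite{oeis}, but we know of no earlier
general lower bound better than $n/3$. Our bound depends on the following
prime.

\begin{definition}
Let $n\geq 2$, and let $p_1<p_2<\cdots$ be the odd prime divisors of $n$. Put
$$
q(n)=
\left\{
\begin{array}{ll}
p_2&\mbox{if $n$ is odd and $p_1\equiv 1\pmod 4$},\\
p_1&\mbox{otherwise}.
\end{array}
\right.
$$
If the prime in question does not exist, put $q(n)=\infty$ and $1/q(n)=0$.
\end{definition}

\begin{theorem}\label{thm:queen}
Let $n\geq 2$.
\begin{itemize}
\item[(1)] We have
$$
\gamma(n)\geq\beta(n)\geq
\left\lceil\frac n2\left(1-\frac1{q(n)}\right)\right\rceil .
$$
\item[(2)] The second inequality is an equality, except possibly when $n$ is
odd and has two smallest prime divisors $p_1\equiv p_2\equiv 1\pmod 4$.
\item[(3)] If $n$ is a power of $2$ or twice an odd prime, then
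$\gamma(n)=n/2$.
\item[(4)] If $n$ is divisible by $11$ and coprime to $42$, then
$\gamma(n)=5n/11$.
\end{itemize}
\end{theorem}

In particular, if $3\nmid n$, then $\gamma(n)\geq 2n/5$, and
$\gamma(n)\geq 3n/7$ if $n$ is also odd. For prime $n$ we obtain on the torus
the bounds of \cite{rv, wea}. Theorem \ref{thm:queen} does not determine
$\gamma(n)$ for every $n$, and that problem is still open. The main
ingredient of the proof holds for any number of directions.

\begin{theorem}\label{thm:cover}
Let $G\neq 0$ be a finite abelian group and $q$ the least prime divisor of
$|G|$. Suppose that $\alpha_1,\ldots,\alpha_N$ are pairwise linearly
independent modulo each prime divisor of $|G|$. Then every proper covering of
$G^2$ satisfies
$$
|F_1|+\cdots+|F_N|\geq\left(2-\frac{N-2}{q}\right)|G|.
$$
\end{theorem}

For $N=3$, Theorem \ref{thm:cover} follows from Kneser's addition theorem
(\cite{kne}). For $G$ of prime order, it is a variant of the lacunary
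polynomial argument of R\'edei and Blokhuis (\cite{red, blo}). The new point
is the passage to composite order for $N\geq 4$. We argue by induction along a
composition series, as K\'arolyi did for restricted sumsets in \cite{kar}. A
direct induction would lose $(N-2)/p$ for each prime $p$ involved. We avoid
this by showing that small coverings with multiplicities are closed under
taking minima.

In \S\ref{sec:der} we attach a logarithmic derivation to a covering with
multiplicities and bound its degree. Theorem \ref{thm:cover} is proved in
\S\ref{sec:main}, and Theorem \ref{thm:queen} (1) in \S\ref{sec:lower}. The
remaining parts of Theorem \ref{thm:queen} are proved in \S\ref{sec:exact}.

\section{Coverings and logarithmic derivations}
\label{sec:der}

Fix a prime $p$ modulo which $\alpha_1,\ldots,\alpha_N$ are pairwise linearly
independent, and put $S=\bF_p[x,y]$. The letters $r$ and $s$ denote powers of
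$p$, possibly equal to $1$. Note that
\begin{equation}\label{eq:trivial}
\prod_i\alpha_i^{m_i}\in(x^r,y^r)
\quad\mbox{if }\max_i m_i\geq r\mbox{ or }\sum_i m_i\geq 2r.
\end{equation}

Let $\scA_i$ be the set of the $p$ lines $H=\{\alpha_i=a\}$, $a\in\bF_p$, and
write $\alpha_H=\alpha_i-a$. Put $\scA=\scA_1\cup\cdots\cup\scA_N$. The line
of $\scA_i$ through $z\in\bF_p^2$ is denoted by $H_i(z)$. For a
\textit{multiplicity} $m:\scA\rightarrow\bZ_{\geq 0}$, put
$$
|m|_i=\sum_{H\in\scA_i}m(H),\qquad |m|=\sum_i|m|_i,\qquad
Q(m)=\prod_{H\in\scA}\alpha_H^{m(H)}.
$$
Following Ziegler (\cite{zie}), let $D(\scA,m)$ be the module of those
$\delta\in\Der(S)$ for which $\alpha_H^{m(H)}$ divides $\delta(\alpha_H)$ for
every $H\in\scA$. The degree of $\delta$ is the larger of the degrees of
$\delta(x)$ and $\delta(y)$. We write
$\delta\wedge\theta=\delta(x)\theta(y)-\delta(y)\theta(x)$. For $i\neq j$ we
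have
\begin{equation}\label{eq:wedge}
\delta(\alpha_i)\theta(\alpha_j)-\delta(\alpha_j)\theta(\alpha_i)
=c_{ij}\,\delta\wedge\theta,\qquad c_{ij}\in\bF_p^{\times}.
\end{equation}
Hence $Q(m)$ divides $\delta\wedge\theta$ whenever
$\delta,\theta\in D(\scA,m)$.

\begin{definition}
Put $X=x^p-x$ and $Y=y^p-y$. A multiplicity $m$ is called an
\textit{$r$-covering} if $m(H)\leq r$ for all $H\in\scA$ and
$Q(m)\in(X^r,Y^r)$.
\end{definition}

A $1$-covering is the same thing as a covering of $\bF_p^2$. The next lemma
is a standard form of the Combinatorial Nullstellensatz (\cite{alo}) with
multiplicities.

\begin{lemma}\label{lem:local}
Let $m$ be a multiplicity.
\begin{itemize}
\item[(1)] If $\prod_i\alpha_i^{m(H_i(z))}\in(x^r,y^r)$ for every
$z\in\bF_p^2$, then $Q(m)\in(X^r,Y^r)$.
\item[(2)] If $Q(m)\in(X^r,Y^r)$, then $Q(m)=X^rv-Y^ru$ for some $u,v\in S$
of degree at most $|m|-pr$, and
$\prod_i\alpha_i^{|m|_i}\in(x^{pr},y^{pr})$.
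\end{itemize}
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $(X^r,Y^r)$ is the intersection of the
ideals $((x-a)^r,(y-b)^r)$ over all $z=(a,b)\in\bF_p^2$. Since
$\alpha_{H_i(z)}=\alpha_i(x-a,y-b)$, we obtain (1).

For (2), divide $Q(m)$ by the monic polynomials $X^r$ and $Y^r$. No step of
the division raises the total degree. The remainder lies in $(X^r,Y^r)$ and
has degree less than $pr$ in each variable, so it is zero. This gives $u$ and
$v$. The last assertion follows by taking the homogeneous parts of degree
$|m|$.
\end{proof}

Put $\Phi_r=X^r\partial_x+Y^r\partial_y$. Since $\alpha_i$ has coefficients in
$\bF_p$, we have $\Phi_r(\alpha_i)=(\alpha_i^p-\alpha_i)^r$. Frobenius
derivations of this kind are used in \cite{yos-fin} to study arrangements
which cover all rational points.

\begin{lemma}\label{lem:theta}
If $m$ is an $r$-covering, then there is $\theta\in D(\scA,m)$ of degree at
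most $|m|-pr$ such that $\Phi_r\wedge\theta=Q(m)$.
\end{lemma}

\begin{proof}
Take $u,v$ as in Lemma \ref{lem:local} (2) and put
$\theta=u\partial_x+v\partial_y$. Then $\Phi_r\wedge\theta=Q(m)$. Let
$H\in\scA_i$ and $j\neq i$. The polynomial $\alpha_H^{m(H)}$ divides $Q(m)$,
and it divides $\Phi_r(\alpha_i)$ because $m(H)\leq r$. It is coprime to
$\Phi_r(\alpha_j)$. By (\ref{eq:wedge}), it divides
$\theta(\alpha_i)=\theta(\alpha_H)$.
\end{proof}

Next we bound the degree of a product of the $\alpha_i$ lying in $(x^s,y^s)$.
We use the connection
$\nabla_\xi(u\partial_x+v\partial_y)=\xi(u)\partial_x+\xi(v)\partial_y$. It
satisfies $(\nabla_\xi\theta)(\alpha_i)=\xi(\theta(\alpha_i))$, so it lowers
the order of contact with a line by at most one, as in \cite{ay}.

\begin{lemma}\label{lem:degree}
Suppose that $0\leq m_i<s$ for all $i$ and
$\prod_i\alpha_i^{m_i}\in(x^s,y^s)$. Then
$$
\sum_i m_i\geq\left(2-\frac{N-2}{p}\right)s.
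$$
\end{lemma}

\begin{proof}
We use induction on $s$. For $s=1$ the hypothesis cannot hold. Let $s\geq p$.
We may assume that $(m_i)$ is minimal among the tuples satisfying the
hypothesis. Put $M=\sum m_i$ and $Q=\prod\alpha_i^{m_i}$, and write
$Q=x^sv-y^su$ with $u,v$ homogeneous of degree $d=M-s$.

An irreducible common factor of $u$ and $v$ would be proportional to some
$\alpha_i$ dividing $Q$, and then $Q/\alpha_i\in(x^s,y^s)$. So $u$ and $v$ are
coprime by minimality. If $d=0$, then $Q=(vx-uy)^s$, which is impossible since
all $m_i<s$. Thus $d\geq 1$ and $u,v\neq 0$.

Put $\theta=u\partial_x+v\partial_y$ and
$\phi=x^s\partial_x+y^s\partial_y$. Then $\phi\wedge\theta=Q$ and
$\phi(\alpha_i)=\alpha_i^s$. As in Lemma \ref{lem:theta}, (\ref{eq:wedge})
shows that $\alpha_i^{m_i}$ divides $\theta(\alpha_i)$. Therefore
$$
W_x=\theta\wedge\nabla_{\partial_x}\theta,\qquad
W_y=\theta\wedge\nabla_{\partial_y}\theta
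$$
are divisible by $R=\prod_{m_i>0}\alpha_i^{m_i-1}$, and $\deg R\geq M-N$. They
are homogeneous of degree $2d-1$, and Euler's identity gives $xW_x+yW_y=0$.

Suppose $W_x\neq 0$. Then $y$ divides $W_x/R$, so $2d-2\geq M-N$. This means
$M\geq 2s-(N-2)$, which implies the assertion since $s\geq p$.

Suppose $W_x=0$. Then $W_y=0$ too, so $u\,\xi(v)=v\,\xi(u)$ for
$\xi=\partial_x,\partial_y$. By coprimality, $u$ divides $\xi(u)$ and $v$
divides $\xi(v)$, so these derivatives vanish. Hence $u=u_0^p$ and $v=v_0^p$
with $u_0,v_0\in S$, and
$$
Q=(x^{s/p}v_0-y^{s/p}u_0)^p.
$$
Thus $p$ divides every $m_i$, and the induction hypothesis applies to
$(m_i/p)$ and $s/p$.
\end{proof}

\begin{remark}
We claim no novelty for Lemma \ref{lem:degree}. It is a form of the bounds
for syzygy gaps in \cite{mon}. Its counterpart in characteristic zero is the
bound $N-2$ for the difference of the exponents of a balanced
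multiarrangement of rank two (\cite{abe}).
\end{remark}

\section{The covering inequality}
\label{sec:main}

We keep the notation of \S\ref{sec:der}. Maxima and minima of multiplicities
are taken line by line. The following lemma rests on the uniqueness of a
derivation of small degree, a principle used for central multiarrangements
in \cite{an}.

\begin{lemma}\label{lem:min}
Let $m$ and $m'$ be $r$-coverings with $|\max(m,m')|<2pr$. Then $\min(m,m')$
is an $r$-covering.
\end{lemma}

\begin{proof}
Put $\mu=\min(m,m')$, and let $\theta,\theta'$ be the derivations attached to
$m,m'$ by Lemma \ref{lem:theta}. Both lie in $D(\scA,\mu)$, so $Q(\mu)$
divides $\theta\wedge\theta'$. On the other hand,
$$
\deg(\theta\wedge\theta')\leq|m|+|m'|-2pr=|\mu|+|\max(m,m')|-2pr<|\mu|.
$$
Hence $\theta\wedge\theta'=0$, and $\theta'$ is a multiple of $\theta$ by a
rational function. Taking the wedge product with $\Phi_r$, we find
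$Q(m)\theta'=Q(m')\theta$.

Write $Q(m)=Q(\mu)g$ and $Q(m')=Q(\mu)g'$. Then $g$ and $g'$ are coprime and
$g\theta'=g'\theta$. So $\theta/g$ has polynomial coefficients, and
$Q(\mu)=\Phi_r\wedge(\theta/g)$ lies in $(X^r,Y^r)$.
\end{proof}

\begin{proposition}\label{prop:weight}
Let $\eta\geq(N-2)/p$, and let $f:\scA\rightarrow[0,1]$ be a function which
is not identically $1$ on any $\scA_i$. Suppose that every $z\in\bF_p^2$
satisfies
\begin{equation}\label{eq:alt}
\max_i f(H_i(z))=1\qquad\mbox{or}\qquad\sum_i f(H_i(z))\geq 2-\eta.
\end{equation}
Then $\sum_{H\in\scA}f(H)\geq(2-\eta)p$.
\end{proposition}

\begin{proof}
Suppose that $\sum f(H)<(2-\eta)p$. Put $m(H)=\lceil rf(H)\rceil$ and
$t=\lceil\eta r\rceil$. If the power $r$ of $p$ is large enough, then
$|m|_i<pr$ for all $i$ and
\begin{equation}\label{eq:small}
|m|+(t+1)p<2pr.
\end{equation}
Let $e_i$ be the characteristic function of $\scA_i$. For $0\leq j\leq t$
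define
$$
\lambda_j=\min\bigl(r,\ m+je_1+(t-j)e_2\bigr),\qquad
\mu_j=\min\bigl(r,\ m+(t-j)e_2\bigr).
$$

First we show that each $\lambda_j$ is an $r$-covering. Let $z\in\bF_p^2$, and
suppose that $\lambda_j(H_i(z))<r$ for all $i$. Then $f(H_i(z))<1$ for all
$i$, and (\ref{eq:alt}) gives
$$
\sum_i\lambda_j(H_i(z))=\sum_i m(H_i(z))+t\geq(2-\eta)r+\eta r=2r.
$$
So the claim follows from (\ref{eq:trivial}) and Lemma \ref{lem:local} (1).

Next we show by induction on $j$ that each $\mu_j$ is an $r$-covering. We have
$\mu_0=\lambda_0$. For $j<t$,
$$
\min(\mu_j,\lambda_{j+1})=\mu_{j+1},\qquad
\max(\mu_j,\lambda_{j+1})\leq m+(j+1)e_1+(t-j)e_2.
$$
By (\ref{eq:small}) we have $|\max(\mu_j,\lambda_{j+1})|<2pr$, and Lemma
\ref{lem:min} gives the induction step.

In particular $\mu_t=m$ is an $r$-covering. Now Lemma \ref{lem:local} (2) and
Lemma \ref{lem:degree} with $s=pr$ yield
$$
|m|\geq 2pr-(N-2)r\geq 2pr-\eta pr\geq 2pr-tp,
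$$
which contradicts (\ref{eq:small}).
\end{proof}

Let $(F_i)$ be a covering of $G^2$, $K\subset G$ a subgroup and $z\in G^2$.
Then the sets
$$
F_i^z=\{a\in K\mid\alpha_i(z)+a\in F_i\}
$$
form a covering of $K^2$, which we call the \textit{induced covering} at $z$.
Let $f_i:G/K\rightarrow[0,1]$ send a coset to the proportion of its elements
lying in $F_i$. The mean of $f_i$ is $|F_i|/|G|$, and
$|F_i^z|/|K|=f_i(\alpha_i(z)+K)$.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Put $\eta=(N-2)/q$. We use induction on $|G|$. Choose a subgroup $K$ of prime
index $p$ and identify $G/K$ with $\bF_p$. Since $p\geq q$, we have
$\eta\geq(N-2)/p$. Define $f$ on $\scA$ by $f(\{\alpha_i=a\})=f_i(a)$. The
covering is proper, so $f$ is not identically $1$ on any $\scA_i$.

Let $z\in G^2$. If the induced covering at $z$ is not proper, then the first
alternative of (\ref{eq:alt}) holds at the image of $z$ in $\bF_p^2$. If it is
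proper, then $K\neq 0$, and every prime divisor of $|K|$ is at least $q$. In
this case the induction hypothesis gives the second alternative. By
Proposition \ref{prop:weight},
\[
\sum_i\frac{|F_i|}{|G|}=\frac1p\sum_{H\in\scA}f(H)\geq 2-\eta.\qedhere
\]
\end{proof}

\section{Lower bounds for queens}
\label{sec:lower}

From now on $N=4$ and the forms are those of (\ref{eq:queen}). Their pairwise
determinants are $\pm1$ and $\pm2$, so Theorem \ref{thm:cover} applies to all
groups of odd order. The prime $2$ is handled by averaging.

\begin{proposition}\label{prop:general}
Let $q$ be the least odd prime divisor of $n$, or $\infty$ if there is none.
Then $\beta(n)\geq\frac n2(1-1/q)$.
\end{proposition}

\begin{proof}
Otherwise $G=\bZ/n\bZ$ admits a covering with
\begin{equation}\label{eq:pairs}
|F_1|+|F_2|<c|G|,\qquad |F_3|+|F_4|<c|G|,
\end{equation}
where $c=1-1/q$. Suppose that $|G|$ is even, and let $K$ be the subgroup of
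index $2$. Choose $w\in G/K$ with $f_3(w)+f_4(w)<c$. The mean of
$f_1(u)+f_2(w-u)$ over $u\in G/K$ is less than $c$, so we can choose $u$ with
$f_1(u)+f_2(w-u)<c$. Both $x+y$ and $x-y$ take the value $w$ at
$(u,w-u)\in(G/K)^2$. Hence the covering of $K^2$ induced at a lift of this
point satisfies (\ref{eq:pairs}) with $K$ in place of $G$.

By repeating this step we may assume that $|G|$ is the odd part of $n$. Since
$c\leq 1$, the covering is proper, and so $G\neq 0$. But
$\sum|F_i|<(2-2/q)|G|$, contrary to Theorem \ref{thm:cover}.
\end{proof}

When $n$ is odd, one prime $p\equiv 1\pmod 4$ can be disregarded. To see this
we iterate Lemma \ref{lem:local}.

\begin{lemma}\label{lem:pgroup}
Let $p$ be an odd prime, $r$ a power of $p$, $P$ a finite abelian $p$-group
and $m_i:P\rightarrow\bZ_{\geq 0}$. Put $M_i=\sum_{a\in P}m_i(a)$. If
$\prod_i\alpha_i^{m_i(\alpha_i(z))}\in(x^r,y^r)$ in $\bF_p[x,y]$ for every
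$z\in P^2$, then $\prod_i\alpha_i^{M_i}\in(x^{r|P|},y^{r|P|})$.
\end{lemma}

\begin{proof}
This is clear for $P=0$. Otherwise choose a subgroup $K$ of index $p$,
identify $P/K$ with $\bF_p$, and let $m(\{\alpha_i=a\})$ be the sum of $m_i$
over the coset $a$. For $z\in P^2$, apply the induction hypothesis to the
functions $b\mapsto m_i(\alpha_i(z)+b)$ on $K$. It shows that $m$ satisfies
the hypothesis of Lemma \ref{lem:local} (1) with $r|K|$ in place of $r$. The
assertion now follows from Lemma \ref{lem:local} (2).
\end{proof}

\begin{proposition}\label{prop:ordinary}
Let $n$ be odd and let $p\equiv 1\pmod 4$ be a prime divisor of $n$. Let $q$
be the least prime divisor of $n$ other than $p$, or $\infty$ if there is
none. Then $\beta(n)\geq\frac n2(1-1/q)$.
\end{proposition}

\begin{proof}
Suppose that $G=\bZ/n\bZ$ admits a covering with $|F_i|<\frac n2(1-1/q)$ for
all $i$. Let $K$ be the largest subgroup of order prime to $p$, and put
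$P=G/K$. Applying Theorem \ref{thm:cover} to those induced coverings which are
proper, we see that every $z\in P^2$ satisfies
$$
\max_i f_i(\alpha_i(z))=1\qquad\mbox{or}\qquad
\sum_i f_i(\alpha_i(z))\geq 2-\frac2q.
$$
Put $m_i(a)=\lceil r(f_i(a)+\frac1{2q})\rceil$ and $s=r|P|$. By
(\ref{eq:trivial}), the hypothesis of Lemma \ref{lem:pgroup} holds. The mean
of $f_i+\frac1{2q}$ is less than $1/2$, so $M_i\leq(s-1)/2$ for all $i$ when
$r$ is a large enough power of $p$. Hence
\begin{equation}\label{eq:hasse}
\bigl(xy(x^2-y^2)\bigr)^{(s-1)/2}\in(x^s,y^s).
\end{equation}
Write $s=p^e$. By Lucas' theorem, the coefficient of $x^{s-1}y^{s-1}$ in this
polynomial is
$$
\pm\binom{(s-1)/2}{(s-1)/4}\equiv\pm\binom{(p-1)/2}{(p-1)/4}^{e}
\not\equiv 0\pmod p.
$$
This contradicts (\ref{eq:hasse}).
\end{proof}

Propositions \ref{prop:general} and \ref{prop:ordinary} together prove Theorem
\ref{thm:queen} (1).

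\begin{remark}
The last step is the classical computation of the Hasse invariant of the
elliptic curve $y^2=x^3-x$, which is ordinary modulo an odd prime $p$ exactly
when $p\equiv 1\pmod 4$.
\end{remark}

\section{Exact values}
\label{sec:exact}

We write $[j]$ for the set of residues of $-j,\ldots,j$. A covering of
$(\bZ/d\bZ)^2$ with $d\mid n$ pulls back to a covering of $(\bZ/n\bZ)^2$ by
sets of the same densities. Coverings of the ordinary board of sizes similar
to those below appear in \cite{kd}.

\begin{lemma}\label{lem:lines}
The following inequalities hold.
\begin{itemize}
\item[(1)] If $d=4j+3$, then $\beta(d)\leq(d-1)/2$.
\item[(2)] If $d=4j+1\geq 5$, then $\beta(d)\leq(d+1)/2$ and
$\beta(2d)\leq d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Represent residues modulo $d$ by integers of absolute value less than $d/2$.

(1) If $j<|x|,|y|\leq 2j+1$, then $\bigl||x|-|y|\bigr|\leq j$, so one of
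$x\pm y$ lies in $[j]$. Thus $([j],[j],[j],[j])$ is a covering.

(2) Let $A$ be the complement of $[j]$. If $|x|,|y|\leq j$ and $|x-y|>j$, then
$x$ and $y$ are nonzero and of opposite signs, so $|x+y|\leq j-1$. Thus
$(A,A,[j-1],[j])$ is a covering, with sets of sizes $2j,2j,2j-1,2j+1$.
Replacing $y$ by $-y$, we see that $(A,A,[j],[j-1])$ is a covering as well.

Now identify $\bZ/2d\bZ$ with $\bZ/2\bZ\times\bZ/d\bZ$. Put
$F_1=F_2=\bZ/2\bZ\times A$ and
\begin{eqnarray*}
F_3&=&(\{0\}\times[j-1])\cup(\{1\}\times[j]),\\
F_4&=&(\{0\}\times[j])\cup(\{1\}\times[j-1]).
\end{eqnarray*}
Since $x+y$ and $x-y$ have the same parity, this is a covering. Each $F_i$ has
$4j=d-1$ elements.
\end{proof}

The next bound is known (see \cite{myn, oeis}). We include a construction.

\begin{lemma}\label{lem:even}
If $n$ is even, then $\gamma(n)\leq n/2$.
\end{lemma}

\begin{proof}
Let $n=2k$. For a permutation $\pi$ of $\bZ/k\bZ$, the queens
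$(2i,2\pi(i))$ dominate all squares with an even coordinate. If $k$ is odd,
take the identity for $\pi$. Then the sums $4i$ run through all even residues,
so the other squares are dominated too.

Let $k=2l$. If $x$ and $y$ are odd, then one of $x\pm y$ is divisible by $4$.
So it suffices that each of $i+\pi(i)$ and $i-\pi(i)$ takes all even values in
$\bZ/2l\bZ$. Put $\pi(i)=i$ for $|i|\leq l/2$ and $\pi(i)=-i$ for the other
residues. This works for odd $l$. For even $l\geq 4$, only the difference $l$
is missing. It is supplied by redefining $\pi(0)=l$ and $\pi(l)=0$, and the
sum $0$ and the difference $0$ still occur. Finally, for $l=2$ the set
$\{(0,0),(4,0),(1,4),(5,4)\}$ dominates $(\bZ/8\bZ)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:queen} (2), (3) and (4)]
(2) Put $q=q(n)$. If $q\equiv 3\pmod 4$, pull back the covering modulo $q$
given by Lemma \ref{lem:lines} (1). If $q\equiv 1\pmod 4$ and $n$ is even, pull
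back the covering modulo $2q$ given by Lemma \ref{lem:lines} (2). If
$q=\infty$, then $n$ is a power of $2$ or of a prime congruent to $1$ modulo
$4$. In these cases use Lemma \ref{lem:even}, or Lemma \ref{lem:lines} (2) with
$d=n$. The only remaining case is the excluded one.

(3) For powers of $2$, combine (1) and Lemma \ref{lem:even}. Let $n=2p$ with
$p$ an odd prime. By Lemma \ref{lem:even}, it is enough to rule out a
dominating set $T$ of exactly $p-1$ queens. For $u,v,w\in\bZ/2\bZ$, let
$a_u,b_v,c_w$ be the numbers of queens of $T$ with $x\equiv u$, $y\equiv v$
and $x+y\equiv w$ modulo $2$, respectively. Let $K$ be the subgroup of order
$p$. The covering of $K^2$ induced at a point with parities $(u,v)$ consists of
sets of sizes at most $a_u,b_v,c_{u+v},c_{u+v}$. It is proper because $|T|<p$.
By Theorem \ref{thm:cover},
$$
a_u+b_v+2c_{u+v}\geq 2(p-1).
$$
The four left-hand sides add up to $8(p-1)$, so all four inequalities are
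equalities. Adding the two with $u+v=w$ gives $c_w=(p-1)/2$. Then
$a_u+b_v=p-1$ for all $u,v$, and so $a_u=b_v=(p-1)/2$.

Let $t$ be the number of queens with both coordinates even. Each of them is
counted three times in $a_0+b_0+c_0$, and every other queen once. Hence
$3(p-1)/2=(p-1)+2t$, that is, $p=4t+1$. But the induced coverings show that
$\beta(p)\leq(p-1)/2$, which contradicts Proposition \ref{prop:ordinary}.

(4) The least prime divisor of $n$ is $5$ or $11$, and $q(n)=11$ in both
cases. So $\gamma(n)\geq 5n/11$ by (1). For the converse we start from the
classical placement
$$
T_0=\{(0,0),\ \pm(2,4),\ \pm(4,-2)\}
$$
on the board $\{-5,\ldots,5\}^2$. It occupies all even rows and columns, and
the diagonals $0,\pm2,\pm6$ in both directions. If $|x|,|y|\in\{1,3,5\}$, then
one of $|x\pm y|$ is $0$, $2$ or $6$. So $T_0$ dominates $(\bZ/11\bZ)^2$. Put
$$
T=\{(a+11i,\ b+22i)\mid(a,b)\in T_0,\ 0\leq i<n/11\}.
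$$
The four forms take the values $1,2,3,-1$ at $(1,2)$, and these are units
modulo $n/11$. Hence $\alpha_j(T)$ is the full inverse image in $\bZ/n\bZ$ of
$\alpha_j(T_0)\bmod 11$ for each $j$. Thus $T$ is a dominating set of $5n/11$
queens.
\end{proof}

\begin{corollary}
If $n$ is even and has no odd prime divisor smaller than $q$, then
$$
\frac12-\frac1{2q}\leq\frac{\gamma(n)}{n}\leq\frac12.
$$
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:general} and Lemma \ref{lem:even}.
\end{proof}

\begin{example}
A dominating set of the ordinary board also dominates the torus. By
\cite{ow}, the ordinary board of side $4k+1$ is dominated by $2k+1$ queens for
all $k\leq 32$. Together with Theorem \ref{thm:queen} (1), this gives
$\gamma(n)=(n+1)/2$ for
$$
n=25,\ 29,\ 37,\ 41,\ 53,\ 61,\ 73,\ 89,\ 97,\ 101,\ 109,\ 113,\ 125.
$$
Theorem \ref{thm:queen} (4) gives $\gamma(55)=25$, $\gamma(121)=55$ and
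$\gamma(143)=65$. These are smaller than the lower bound $(n-1)/2$ for the
ordinary board.
\end{example}

The proof of Proposition \ref{prop:ordinary} uses the Hasse invariant in a
single characteristic, and so it disregards only one prime congruent to $1$
modulo $4$. We expect that for odd $n$ all such primes can be disregarded. The
upper bound in the following conjecture holds by Lemma \ref{lem:lines}.

\begin{conjecture}
Let $n\geq 3$ be odd, and let $q$ be the least prime divisor of $n$ congruent
to $3$ modulo $4$, or $\infty$ if there is none. Then
$$
\beta(n)=\left\lceil\frac n2\left(1-\frac1q\right)\right\rceil .
$$
\end{conjecture}

\end{document}
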